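# A short proof of the Itô formula for the last zero process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g_t$ be the last time before $t$ at which a spectrally negative Lévy process $X$ is at or below zero. Baurdoux and Pedraza proved an Itô formula for $(g_t,t,X_t)$ by perturbing the paths of $X$ and counting downcrossings. We derive it directly from the classical formulas of Itô and Tanaka. The derivative in the last-zero variable cancels from the classical formula, and the resulting identity survives mollification. The argument gives a formula for every real semimartingale, with no matching conditions at zero. We also shorten the proof of their resolvent formula.

## 1. Introduction

### Setting

For a real càdlàg semimartingale $X$, on a filtered space satisfying the usual conditions, put
$$g_t=\sup\{0\le s\le t:X_s\le0\}\quad(\sup\emptyset=0),\qquad Z_t=(g_t,t,X_t).$$
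The process $Z$ and its left limits lie in the closed set
$$S=\{(\gamma,t,x):0\le\gamma\le t,\ x\ge0\}\ \cup\ \{(t,t,x):t\ge0,\ x\le0\}.$$
Let $i=1$ if $X$ has finite variation, and $i=2$ otherwise. When $i=1$, terms containing $\partial_x^2$ are omitted. We consider functions satisfying the following condition.

> **(R)** $F:S\to\mathbb R$ is continuous, $F$ is $C^{0,1,i}$ on $S\cap\{x\ge0\}$, and $(t,x)\mapsto F(t,t,x)$ is $C^{1,i}$ on $[0,\infty)\times(-\infty,0]$.

As in [2], this means that there are $F_+\in C^{0,1,i}(\mathbb R^3)$ and $F_-\in C^{1,i}(\mathbb R^2)$ such that, on $S$,
$$F(\gamma,t,x)=F_+(\gamma,t,x)\ \text{ for }x\ge0,\qquad F(t,t,x)=F_-(t,x)\ \text{ for }x\le0 .$$
No differentiability in $\gamma$ is assumed. By $\partial_tF,\partial_xF,\partial_x^2F$ we mean the derivatives of $F_+$ where $x>0$ and those of $F_-$ where $x\le0$. Set
$$\kappa(t)=\partial_xF_+(t,t,0)-\partial_xF_-(t,0).$$

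### The known result

A spectrally negative Lévy process is one with no positive jumps and non-monotone paths. We write $\sigma$ for its Gaussian coefficient and $N$ for its jump measure. The main theorem of Baurdoux and Pedraza is the following.

**Theorem 1** ([2, Theorem 3.3]). *Let $X$ be a spectrally negative Lévy process and let $F$ satisfy* (R). *If $\sigma>0$, assume also that*
$$F(\gamma,t,0)=F(t,t,0)\quad\text{and}\quad\kappa(t)=0\qquad\text{for all }0\le\gamma\le t.\tag{1}$$
*Then almost surely, for all $t\ge0$,*
$$\begin{aligned}
F(Z_t)={}&F(Z_0)+\int_0^t\Big[\partial_tF_-(s,X_{s-})\mathbf 1_{\{g_{s-}=s\}}+\partial_tF(Z_{s-})\mathbf 1_{\{g_{s-}<s\}}\Big]ds\\
&+\int_0^t\partial_xF(Z_{s-})\,dX_s+\frac{\sigma^2}2\int_0^t\partial_x^2F(Z_s)\,ds\\
&+\int_{[0,t]}\int_{(-\infty,0)}\big[F(g_s,s,X_{s-}+y)-F(Z_{s-})-y\,\partial_xF(Z_{s-})\big]N(ds\times dy).
\end{aligned}\tag{2}$$

The only earlier proof I know is the one in [2, Section 5.2]. It constructs a perturbed process $X^{(\varepsilon)}$ and splits $F$ into telescoping sums over the crossing times of that process. It then needs:

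- a downcrossing approximation of local time (Lemma 5.1 there);
- a stopped version of Peskir's local time-space formula [6] (Proposition 5.3);
- two convergence lemmas for the telescoping sums (Lemmas 5.4 and 5.5);
- a second approximation of $X$, by processes with finite Lévy measure.

As noted in [2, Remark 3.4(iii)], a direct use of Peskir's formula requires a stronger matching condition than (1).

### What is new

We prove Theorem 1 without any of these steps. The process $X$ is never approximated. Instead we prove the following more general formula.

**Theorem 2.** *Let $X$ be any real càdlàg semimartingale, let $L$ be its semimartingale local time at $0$, and let $F$ satisfy* (R). *Then almost surely, for all $t\ge0$,*
$$\begin{aligned}
F(Z_t)={}&F(Z_0)+\int_0^t\partial_tF(Z_{s-})\,ds+\int_0^t\partial_xF(Z_{s-})\,dX_s+\frac12\int_0^t\partial_x^2F(Z_{s-})\,d[X]^c_s\\
&+\sum_{0<s\le t}\big[F(Z_s)-F(Z_{s-})-\partial_xF(Z_{s-})\Delta X_s\big]+\frac12\int_0^t\kappa(s)\,dL_s ,
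\end{aligned}\tag{3}$$
*and the sum converges absolutely.*

In particular, Theorem 2 covers the case where (1) fails, which is left aside in [2, Remark 3.4(i)].

Section 3 proves Theorem 2, and Section 4 deduces Theorem 1. Section 5 is independent of these and gives a short proof of the other principal result of [2], the resolvent formula.

Two older ideas lie behind the argument. The first is to handle a function with a kink by applying Itô's formula to a truncation of $X$ and then using Tanaka's formula. This device appears in Peskir's work [5] and, as I recall, is credited there to T. Kurtz. The second is that no smoothness should be needed in a variable that moves only when $X^+=0$. This is the principle of the Azéma–Yor balayage formula [1], [8, Section VI.4]. We use neither Peskir's formula nor the balayage formula.

## 2. Standard tools

For Theorem 2 we use Itô's formula for smooth functions of a vector semimartingale [7, Theorem II.33], its usual form for $C^{1,i}$ functions of $(t,X_t)$, and the following two facts.

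**(A) Continuity of the integral** [7, Theorem II.11]. If adapted càglàd processes $H^n$ tend to $0$ locally uniformly almost surely, then $\int_0^tH^n\,dY\to0$ in probability for every semimartingale $Y$.

**(B) Tanaka's formula** [7, Section IV.7]. With $Y=X^+$ and $I_s=\mathbf 1_{\{X_{s-}>0\}}$,
$$Y_t=Y_0+\int_0^tI_s\,dX_s+\sum_{0<s\le t}(\Delta Y_s-I_s\Delta X_s)+\tfrac12L_t.\tag{4}$$
The sum is finite and has nonnegative terms. The process $L$ is continuous and nondecreasing, and $dL$ is carried by $\{s:X_s=0\}$. The local times $L^a$ of $X-a$ have a jointly measurable version, which satisfies the occupation formula $\int_{\mathbb R}L_t^a\,da=[X]^c_t$.

For a spectrally negative Lévy process, let $\mathbb P_x$ be the law started from $x$. Let $\psi$ be the Laplace exponent, $\Phi$ its right inverse, and $W^{(q)}$ the scale function. Put
$$\tau_a^+=\inf\{t>0:X_t>a\},\qquad\tau_0^-=\inf\{t>0:X_t<0\}.$$
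Discount factors at infinite times are $0$, also when $q=0$. The following facts are in [3, Chapter 2] and [4, Chapter 8].

**(C) Upward passage.** For $x\le a$ and $q\ge0$, we have $\mathbb E_xe^{-q\tau_a^+}=e^{-\Phi(q)(a-x)}$. Moreover $X_{\tau_a^+}=a$ when $\tau_a^+<\infty$.

**(D) Downward passage.** For $x>0$, $\mathbb P_x$-almost surely $\tau_0^-$ is also the first time at which $X\le0$. (This says that, under $\mathbb P_0$, the infimum up to an independent exponential time has no atom in $(-\infty,0)$.) If $\sigma=0$, then $X$ does not creep downwards: $X_{\tau_0^-}<0$ when $\tau_0^-<\infty$.

## 3. Proof of Theorem 2

The adapted process $g$ is nondecreasing. By its definition,
$$X_s\le0\ \Rightarrow\ g_s=s,\qquad\qquad X_s>0\ \Rightarrow\ g_s=g_{s-}.\tag{5}$$

Let $M$ be the closure of $\{0\}\cup\{s:X_s\le0\}$. Since $X$ is right-continuous, a point of $M$ at which $X>0$ is isolated in $M$ from the right. Hence there are only countably many such points, and $g_t=\max(M\cap[0,t])$.

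It follows that $g$ is right-continuous and that the components of $[0,g_t]\setminus M$ are the nonempty intervals $(g_{s-},g_s)$ with $s\le t$. Taking the Lebesgue measure of $[0,g_t]$ gives
$$g_t=\int_0^t\mathbf 1_{\{X_s\le0\}}\,ds+\sum_{0<s\le t}\Delta g_s.\tag{6}$$

Keep the notation $Y$ and $I$ of (4), and put $V_s=(g_s,s,Y_s)$. In integrals against $ds$ or $dL_s$ we freely exchange a càdlàg process and its left limit, since they differ at only countably many times.

**Lemma 3.** *Let $D\in C^{0,1,i}(\mathbb R^3)$ satisfy $D(s,s,0)=0$ for all $s\ge0$. Then*
$$\begin{aligned}
D(V_t)={}&D(V_0)+\int_0^tI_s\,\partial_tD(V_{s-})\,ds+\int_0^t\partial_xD(V_{s-})\,dY_s\\
&+\frac12\int_0^t\partial_x^2D(V_{s-})\,d[Y]^c_s+\sum_{0<s\le t}J_s(D),
\end{aligned}\tag{7}$$
*where $J_s(D)=D(V_s)-D(V_{s-})-\partial_xD(V_{s-})\Delta Y_s$. The sum converges absolutely.*

*Proof.* **Smooth $D$.** Apply Itô's formula to $V$, whose first two coordinates have finite variation. The result is (7), except that the $ds$-integral is replaced by
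$$\int_0^t\partial_tD(V_{s-})\,ds+\int_0^t\partial_\gamma D(V_{s-})\,dg_s-\sum_{0<s\le t}\partial_\gamma D(V_{s-})\Delta g_s .$$
By (6), this equals
$$\int_0^t\big[\partial_tD(V_s)+\mathbf 1_{\{X_s\le0\}}\partial_\gamma D(V_s)\big]ds .$$
When $X_s\le0$ we have $V_s=(s,s,0)$, so the integrand is $\frac d{ds}D(s,s,0)=0$. This proves (7).

**General $D$.** Fix $t$ and a path. Let $\|D\|$ be the maximum of $|\partial_tD|+\sum_{j=1}^i|\partial_x^jD|$ on the box $[0,t]^2\times[0,\sup_{s\le t}Y_s]$.

If $\Delta g_s>0$, then $g_s=s$ and $Y_s=0$ by (5). Since $D$ vanishes at both $(s,s,0)$ and $(g_{s-},g_{s-},0)$, in this case
$$D(V_s)-D(g_{s-},s,Y_s)=-\int_{g_{s-}}^{g_s}\partial_tD(g_{s-},r,0)\,dr .$$
The same identity is trivial if $\Delta g_s=0$. Combining it with Taylor's formula in $x$ gives
$$\sum_{0<s\le t}|J_s(D)|\le\|D\|\Big(t+2\sum_{0<s\le t}|\Delta Y_s|^i\Big).\tag{8}$$
The right side is finite because $|\Delta Y|\le|\Delta X|$.

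Now let $G_n$ be standard mollifications of $D$, and put
$$D_n(\gamma,t,x)=G_n(\gamma,t,x)-G_n(\gamma,\gamma,0).$$
Each $D_n$ is smooth and vanishes at the points $(s,s,0)$, so it satisfies (7). The subtracted term depends only on $\gamma$ and tends to $D(\gamma,\gamma,0)=0$ for $\gamma\ge0$. Hence $D_n\to D$ on the box, and $\|D_n-D\|\to0$.

In (7), the ordinary integrals therefore converge pathwise. The stochastic integral converges in probability by (A). The sum converges by (8) applied to $D_n-D$. So (7) holds almost surely for each $t$, and then for all $t$ by right-continuity. ∎

*Proof of Theorem 2.* Take $D(\gamma,t,x)=F_+(\gamma,t,x)-F_-(t,x)$. Then $D(t,t,0)=0$ for $t\ge0$, and so
$$F(\gamma,t,x)=F_-(t,x)+D(\gamma,t,x^+)\qquad\text{on }S.\tag{9}$$
Substitute Tanaka's formula (4) into (7), using three observations.

- By (4), $d[Y]^c=I\,d[X]^c$.
- Where $I_s=1$, we have $V_{s-}=Z_{s-}$.
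- For $dL$-almost every $s$, we have $V_{s-}=V_s=(s,s,0)$, and so $\partial_xD(V_{s-})=\kappa(s)$.

The terms $\partial_xD(V_{s-})\Delta Y_s$ cancel, leaving
$$\begin{aligned}
D(V_t)={}&D(V_0)+\int_0^tI_s\Big[\partial_tD(Z_{s-})\,ds+\partial_xD(Z_{s-})\,dX_s+\tfrac12\partial_x^2D(Z_{s-})\,d[X]^c_s\Big]\\
&+\sum_{0<s\le t}\big[D(V_s)-D(V_{s-})-I_s\,\partial_xD(Z_{s-})\Delta X_s\big]+\frac12\int_0^t\kappa(s)\,dL_s .
\end{aligned}$$
Add the ordinary Itô formula for $F_-(t,X_t)$. All the sums involved converge absolutely. For each of $\partial=\partial_t,\partial_x,\partial_x^2$ we have $\partial F=\partial F_-+\mathbf 1_{\{x>0\}}\partial D$. Together with (9), this gives (3). ∎

## 4. Proof of Theorem 1

Now $X$ is a spectrally negative Lévy process with any starting point, and $[X]^c_t=\sigma^2t$. We compare (3) with (2).

**The $ds$-integrals agree.** We have $g_s=s$ exactly when $s\in M$. So, apart from countably many $s$, the conditions $g_{s-}=s$ and $X_{s-}\le0$ are equivalent.

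**The local time term vanishes.** If $\sigma>0$, then $\kappa=0$ by (1).

If $\sigma=0$, we show that $L\equiv0$. The occupation formula and Fubini's theorem give a level $a>0$ with $L^a\equiv0$, $\mathbb P_0$-almost surely. By (C), the time $\tau=\tau_a^+$ is finite with positive probability. Conditionally on this event, $X_{\tau+\cdot}-a$ has law $\mathbb P_0$. By Tanaka's formula, its local time at zero is $L^a_{\tau+\cdot}-L^a_\tau\equiv0$. Thus $L\equiv0$ under $\mathbb P_0$. From any other starting point, $L$ does not grow before $X$ hits $0$, and the strong Markov property at that time gives $L\equiv0$ again.

**Only jump times of $X$ contribute to the sum.** A time $s$ with $\Delta X_s=0$ can contribute only if $\Delta g_s>0$. In that case $X>0$ on $(g_{s-},s)$ and $X_s\le0$, so $X_{s-}=X_s=0$. The contribution is therefore
$$F(s,s,0)-F(g_{s-},s,0).$$
If $\sigma>0$, this is zero by (1).

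If $\sigma=0$, there is almost surely no such $s$. Otherwise, take a rational $r\in(g_{s-},s)$. Then $X_r>0$, and after time $r$ the process first enters $(-\infty,0]$ exactly at the point $0$. For each $r$ this event has probability zero, by (D) and the Markov property.

The sum in (3) over the jump times of $X$ is the integral against $N$ in (2). This proves Theorem 1. ∎

**Remarks.**

1. In [2], formula (2) is also displayed with the jump integral split into three parts. These correspond to the cases $\{g_{s-}=s\}$, $\{g_{s-}<s,\ X_s>0\}$ and $\{g_{s-}<s,\ X_s\le0\}$. In these cases $g_s$ equals $s$, $g_{s-}$ and $s$ respectively, by monotonicity and (5). Substituting gives that form.
2. Our convention for the derivatives at $x=0$ does not affect (2). The potential measure of $X$ is absolutely continuous, so $X$ spends zero Lebesgue time at $0$. Hence $\{s:X_{s-}=0\}$ contributes nothing to integrals against $ds$ or $dX$, and by the compensation formula it contains no jump time.

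## 5. The resolvent formula

Let $X$ be a spectrally negative Lévy process and let $U_t=t-g_t$. The state space of $(U,X)$ is
$$E=(0,\infty)^2\cup\big(\{0\}\times(-\infty,0]\big).$$
Under $\mathbb P_{u,x}$, the process $X$ starts at $x$, and $U_r=u+r$ until $X$ first enters $(-\infty,0]$. From then on $U_r=r-g_r$.

Fix $q\ge0$. Write $\Phi=\Phi(q)$, $W=W^{(q)}$ and $c=\Phi'(q)=1/\psi'(\Phi(q)+)$.

**Theorem 4** ([2, Theorem 3.6]). *Let $K:E\to\mathbb R$ be Borel and left-continuous in its first argument. Suppose that $|K|\le C$, where $C:[0,\infty)\times\mathbb R\to[0,\infty)$ is monotone in its first argument and*
$$\mathbb E_{u,x}\int_0^\infty e^{-qr}C(U_r,X_r+y)\,dr<\infty\qquad\text{for all }(u,x)\in E,\ y\in\mathbb R.\tag{10}$$
*Put $K^+(u,x)=\mathbb E_x\int_0^{\tau_0^-}e^{-qr}K(u+r,X_r)\,dr$. Then, for $(u,x)\in E$,*
$$\begin{aligned}
\mathbb E_{u,x}\int_0^\infty e^{-qr}K(U_r,X_r)\,dr={}&K^+(u,x)+\int_{-\infty}^0K(0,y)\big[ce^{\Phi\cdot(x-y)}-W(x-y)\big]dy\\
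&+\big[ce^{\Phi x}-W(x)\big]\lim_{\varepsilon\downarrow0}\frac{K^+(0,\varepsilon)}{W(\varepsilon)} .
\end{aligned}\tag{11}$$

In [2], $K$ is also assumed left-continuous in its second argument. We keep the renewal idea of that proof, but apply it only to the positive excursions and leave $X$ unchanged. This removes all limiting computations for the negative excursions.

We use two more standard identities, valid for all real $x$ ([3, Chapter 2], [4, Chapter 8]):
$$\mathbb E_x\big[e^{-q\tau_0^-+\Phi X_{\tau_0^-}};\ \tau_0^-<\infty\big]=e^{\Phi x}-W(x)/c,\tag{12}$$
$$\int_0^\infty e^{-qr}\,\mathbb P_x(X_r\in dy)\,dr=\big[ce^{\Phi\cdot(x-y)}-W(x-y)\big]dy.\tag{13}$$
For $q=0$, (13) follows from the case $q>0$ by monotone convergence.

*Proof.* Assume first that $c<\infty$.

**Reduction to the origin.** By (13), the times with $X_r\le0$ contribute the integral over $y$ in (11). Let $R(u,x)$ be the contribution of the times with $X_r>0$.

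By (D), $X>0$ on $(0,\tau_0^-)$; for $x=0$, apply (D) at rational times. After $\tau_0^-$, nothing is contributed to $R$ until $X$ passes upwards through $0$, and at that time $(U,X)=(0,0)$. The strong Markov property of $X$, (C) and (12) give
$$R(u,x)=K^+(u,x)+\big[e^{\Phi x}-W(x)/c\big]R(0,0).$$
It remains to show that $cK^+(0,\varepsilon)/W(\varepsilon)\to R(0,0)$.

**Renewal.** Work under $\mathbb P_0$, with $0<\varepsilon\le1$. Put $b_0=0$ and
$$a_k=\inf\{r>b_{k-1}:X_r>\varepsilon\},\qquad b_k=\inf\{r>a_k:X_r<0\}.$$
Let $A_\varepsilon=\bigcup_k(a_k,b_k)$, and set $U_r^\varepsilon=r-a_k$ on $(a_k,b_k)$. By (D), $X>0$ on $A_\varepsilon$. By (C) and (12),
$$\mathbb E_0e^{-qa_k}=e^{-\Phi\varepsilon}\big(1-e^{-\Phi\varepsilon}W(\varepsilon)/c\big)^{k-1}.$$
Applying the strong Markov property at each $a_k$ and summing the geometric series, we get
$$\mathbb E_0\int_{A_\varepsilon}e^{-qr}K(U_r^\varepsilon,X_r)\,dr=\frac{c\,K^+(0,\varepsilon)}{W(\varepsilon)}.\tag{14}$$
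This holds first for $|K|$, and then for $K$ by the following bound.

**Domination.** Let $\widehat U_r=r-\sup\{s\le r:X_s\le1\}$. On $A_\varepsilon$ we have $\widehat U_r\le U_r^\varepsilon\le U_r$, so
$$|K(U_r^\varepsilon,X_r)|\le C(\widehat U_r,X_r)+C(U_r,X_r).$$
The process $(\widehat U,X-1)$ has the law of $(U,X)$ under $\mathbb P_{0,-1}$. By (10), the right side is integrable against $e^{-qr}dr\,d\mathbb P_0$, and it does not depend on $\varepsilon$.

**The limit.** Suppose $X_r>0$. As there are no positive jumps, $X_{g_r}=0$. For $\varepsilon<X_r$ we then have $r\in A_\varepsilon$, and $r-U_r^\varepsilon$ is the first passage time above $\varepsilon$ after $g_r$. This time decreases to $g_r$ as $\varepsilon\downarrow0$, because $X>0$ on $(g_r,r]$. Hence $U_r^\varepsilon\uparrow U_r$. By left-continuity and dominated convergence, the left side of (14) tends to $R(0,0)$. This proves (11).

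Finally, $c=\infty$ occurs only when $q=0$ and $\psi'(0+)=0$. In that case (13) and (14), applied to $|K|$, force $K(0,\cdot)=0$ almost everywhere and $K^+(0,\varepsilon)=0$. The left side of (14) then vanishes, so $R(0,0)=0$. Thus (11) holds with the convention $\infty\cdot0=0$. ∎
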